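\documentclass[12pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\hlo}{\underline{h}}
\newcommand{\hup}{\overline{h}}

\title{Simple Extensions with Optimal Diameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every simple $d$-polytope with $n$ facets is a projection of a simple polytope with at most $3n$ facets and diameter at most $\min\{8d+12,\,2(n-d)\}$. For all $n$ and $d$ this is optimal up to a constant factor among simple extensions with $O(n)$ facets. With only one additional dimension and one additional facet we obtain diameter $O(d\log(n/d))$ for $n\ge 2d$, which is optimal up to a factor $O(\log d)$.
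\end{abstract}

\section{Introduction}

The \emph{distance} of two vertices of a polytope is the length of a shortest edge path between them, and the largest such distance is the \emph{diameter} of the polytope. The Hirsch conjecture, which predicted the bound $n-d$ for $d$-dimensional polytopes with $n$ facets, was refuted by Santos~\cite{Santos}. The general upper bounds going back to Kalai and Kleitman~\cite{KalaiKleitman} are quasi-polynomial. Examples of superpolynomial diameter have recently been reported by OpenAI (see the account in~\cite{ChenWiebe}); nothing below depends on them.

In linear optimization one may replace a polytope $P$ by any \emph{extension}, i.e., by a polytope $Q$ that can be mapped affinely onto $P$. Kaibel and Walter~\cite[Question~8.1]{KW} asked whether every simple polytope has a simple extension whose number of facets and diameter are polynomially bounded. Kaibel and Kukharenko~\cite[Theorem~2.7 and Corollary~2.8]{KK} constructed such extensions under a non-degeneracy assumption on the entire arrangement of facet hyperplanes. Their \emph{rock extensions} have dimension $d+1$, $n+1$ facets, and diameter at most $2(n-d)$. They obtained logarithmic bounds for $d\in\{2,3\}$, explained why their argument for this breaks down for $d\ge4$, and asked whether further dimensions allow for smaller diameters. Black and Steiner~\cite{BS} showed that paths of length $2(n-d)$ in these extensions can be found efficiently. We are not aware of a better general bound for $d\ge 4$.

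Our first result (Theorem~\ref{th:rock} and Corollary~\ref{cor:rock}) is that \emph{every} simple polytope has a simple rock extension of diameter at most
\[
\min\Big\{2(n-d),\ 4\log_2\binom{n}{d+1}+2\Big\}.
\]
Thus the logarithmic behavior persists in all dimensions (for $d\le3$ the constants in~\cite{KK} are better), and the Hirsch bound $n-d$ itself holds as soon as $n\ge 27(d+1)$.

Our second and main result removes the dependence on $n$ altogether. Every simple polytope has a simple extension with at most $3n-2d$ facets and diameter at most $8d+12$ (Theorem~\ref{th:main}). Together with a matching lower bound this shows that the best diameter that can be guaranteed for simple extensions with $O(n)$ facets is
\[
\Theta(\min\{d,\,n-d\})
\]
in the whole range $n>d\ge2$ (Corollary~\ref{cor:tight}). The question from~\cite{KK} has an affirmative answer, since for fixed $d$ a simple rock extension in general needs diameter $\Omega(\log n)$. For rock extensions our bounds match if $d$ or $n/d$ is bounded, but in general they leave a gap of a factor $O(\log d)$.

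The hypothesis that $P$ is simple cannot be dropped. A rock extension contains $P$ as a facet, and faces of simple polytopes are simple. Moreover, some polytopes with few facets have no simple extension of polynomial size at all~\cite{KW}.

Section~\ref{sec:rock} treats rock extensions and provides a lemma on which both constructions rest. The main construction follows in Section~\ref{sec:main}, and the lower bounds in Section~\ref{sec:lower}. We discuss encoding sizes and algorithms in Section~\ref{sec:alg}, and monotone paths in Section~\ref{sec:monotone}.

\section{Rock extensions with logarithmic diameters}\label{sec:rock}

We write $A_i$ for the $i$-th row of a matrix $A$, and $A_S$ for the rows indexed by $S$.

\begin{definition}
A system of linear inequalities in $D$ variables that defines a non-empty pointed polyhedron is \textbf{simple} if exactly $D$ of the inequalities are tight at each vertex. These inequalities form the \textbf{basis} of the vertex.
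\end{definition}

Irredundant descriptions of full-dimensional simple polytopes are simple, and so are the non-degenerate systems of~\cite{KK}. We use three standard facts about simple systems.
\begin{enumerate}
\item[(S1)] Releasing one inequality of a basis yields an edge, which may be unbounded. Two vertices are adjacent if and only if their bases differ in one inequality.
\item[(S2)] Adding an inequality whose hyperplane contains no vertex preserves simplicity, provided the system stays feasible. The new vertices are the points in which the hyperplane crosses edges.
\item[(S3)] If the system defines a polytope, then after a sufficiently small perturbation of the coefficients it is still simple, defines a polytope, and has the same bases. (Each vertex persists with all its neighbors, and the graph is connected.)
\end{enumerate}

Throughout, $Ax\le b$ is a simple system of $n$ inequalities that defines a $d$-polytope $P\subseteq\R^d$.

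\begin{definition}[\cite{KK}]
A \textbf{rock extension} of $P$ is a polytope $\{(x,z)\mid Ax+az\le b,\ z\ge0\}$ with $a\in\R^n_{>0}$. Its facet $z=0$ is the \textbf{base}.
\end{definition}

The following statement strengthens~\cite[Theorem~2.7]{KK}.

\begin{theorem}\label{th:rock}
The polytope $P$ has a simple rock extension with a vertex that can be reached from every vertex by a path of length at most
\[
\min\Big\{n-d,\ 2\log_2\binom{n}{d+1}+1\Big\}.
\]
If some $d+1$ of the inequalities define a simplex and $o$ is any interior point of $P$, then one can achieve in addition that this vertex is $(o,1)$, that $z$ increases strictly along the paths, and that all non-base vertices are arbitrarily close to $(o,1)$.
\end{theorem}

\begin{corollary}\label{cor:rock}
Every simple $d$-polytope with $n$ facets has a simple $(d+1)$-dimensional extension with $n+1$ facets and diameter at most $\min\{2(n-d),\,4\log_2\binom{n}{d+1}+2\}$. For $n\ge27(d+1)$ this is at most $n-d$.
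\end{corollary}

The last assertion follows from $\binom nr\le(en/r)^r$ and $4\log_2(ec)\le c-2$ for $c\ge27$.

We prepare the proof by passing to homogeneous coordinates. Move an interior point $o$ to the origin, so that $b>0$. Put $r:=d+1$ and $p_i:=(b_i,-A_i)$, and write the points of $\R^r$ as $y=(t,\xi)$ with $t\in\R$. If $A_Sx\le b_S$ defines a bounded set, then
\begin{equation}\label{eq:tpos}
y\ne0\ \text{ and }\ p_iy\ge0\ \text{ for all } i\in S\quad\Longrightarrow\quad t>0 .
\end{equation}
Indeed, $t\le0$ gives $A_S\xi\le0$, hence $\xi=0$, and then $t=0$. In particular, the $p_i$ with $i\in S$ span $\R^r$.

A \emph{row basis} is a set of $r$ indices whose vectors $p_i$ are linearly independent. We fix a row basis $I$, which we take to define a simplex if such a subsystem exists. Let $J:=[n]\setminus I$ and $m:=|J|=n-r$. For a row basis $B$ and $l\notin B$ write $p_l=\sum_{i\in B}\alpha^B_{li}p_i$. If $h\in\R^n$ and $p_iy+h_i=0$ for all $i\in B$, then
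\begin{equation}\label{eq:slack}
p_ly+h_l=h_l-\sum_{i\in B}\alpha^B_{li}h_i .
\end{equation}
Choose $\kappa\ge1$ such that all non-zero $|\alpha^B_{li}|$ lie in $[1/\kappa,\kappa]$, and put $\tau:=4n^2\kappa^2$.

Both of our constructions start from a set $H$ of vectors $h\in\R^n_{\ge0}$ with $h_I=0$. It is either a single point or a polytope defined by a simple system in the variables $h_j$ ($j\in J$), and it has a componentwise largest element $\hup$. For $\epsilon>0$ let
\begin{align*}
R(H)&:=\{(y,h)\mid h\in H,\ p_iy+h_i\ge0\ \text{ for all } i\in[n]\},\\
Q(H)&:=\{(x,z,h)\mid h\in H,\ z\ge0,\ Ax+(b-\epsilon\hup)z+\epsilon(\hup-h)\le b\}.
\end{align*}
We identify the inequalities of $R(H)$ with those of $Q(H)$ other than $z\ge0$, and we again call the facet $z=0$ the base. If $H$ is a point, then $h$ is a constant and $Q(H)$ is a rock extension for small $\epsilon$.

\begin{lemma}\label{lem:cap}
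If the system defining $R(H)$ is simple, then the following holds for all sufficiently small $\epsilon>0$.
\begin{enumerate}
\item[(a)] The system defining $Q(H)$ is simple, $Q(H)$ is a polytope whose projection to $x$ is $P$, and $P\times\{(0,\hup)\}$ is one of its faces.
\item[(b)] The non-base vertices of $Q(H)$ have the same bases, and thus the same adjacencies, as the vertices of $R(H)$. Every base vertex has a non-base neighbor.
\item[(c)] For the non-base vertex $(x,z,h)$ with a given basis, $((1-z)/\epsilon,\,x/\epsilon,\,h)$ converges to the corresponding vertex of $R(H)$ as $\epsilon\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume $b-\epsilon\hup>0$. Then $Q(H)$ is bounded, all its points satisfy $Ax\le b$, and setting $z=0$ and $h=\hup$ defines the face $P\times\{(0,\hup)\}$. The substitution $x=\epsilon\xi$, $z=1-\epsilon t$ turns $Q(H)$ into
\[
Q':=\{(t,\xi,h)\mid h\in H,\ t\le1/\epsilon,\ A\xi\le t(b-\epsilon\hup)+h\}.
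\]
By (S3) there is a $\delta>0$ such that for $\|e\|_\infty\le\delta$ no solution of $Ax\le b+e$ has more than $d$ tight inequalities. Fix a number $T>\|\hup\|_\infty/\delta$ that exceeds the $t$-coordinates of all vertices of $R(H)$, and let $\epsilon<1/T$.

By~\eqref{eq:tpos} and (S2), $R(H)\cap\{t\le T\}$ is a polytope with a simple system. The set $Q'\cap\{t\le T\}$ arises from it by a perturbation of order $\epsilon$. By (S3), for small $\epsilon$ the vertices of $Q'$ with $t<T$ therefore have the same sets of tight inequalities as the vertices of $R(H)$, and they converge to them.

At a point of $Q'$ with $t\ge T$, the vector $\xi/t$ solves $Ax\le b+e$ for $e=h/t-\epsilon\hup$, and $\|e\|_\infty\le\delta$. So at most $d$ of these $n$ inequalities are tight, as are at most $\dim H$ inequalities of $H$. A vertex needs $d+1+\dim H$ tight inequalities. Hence a vertex with $t\ge T$ has exactly that many, and $t\le1/\epsilon$ is one of them. This shows that the system is simple and that the vertices with $t\ge T$ are the base vertices. Releasing $z\ge0$ at a base vertex leads to a non-base vertex.
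\end{proof}

The construction in the next proof is that of~\cite{KK} in different coordinates; it is dual to a placing triangulation~\cite{DRS}. The gain comes from inserting the inequalities in random order and applying backwards analysis~\cite{Seidel}. Logarithmic depth of randomized incremental convex hulls in fixed dimension was proved by Blelloch, Gu, Shun, and Sun~\cite{BGSS}. We need a bound that is uniform in $d$ and does not require general position.

\begin{proof}[Proof of Theorem~\ref{th:rock}]
Let $j_1,\dots,j_m$ be an ordering of $J$. Put $h_I:=0$ and $h_{j_k}:=\tau^k$; we only use that these are increasing powers of $\tau$. With $S_k:=\{j_1,\dots,j_k\}$ let
\[
R_k:=\{y\mid p_iy+h_i\ge0\ \text{ for all } i\in I\cup S_k\}.
\]
The set $R_0$ is a simplicial cone, whose apex $0$ we call the \emph{root}. By~\eqref{eq:slack} and $\tau>r\kappa$, all vertices of $R_{k-1}$ satisfy inequality $j_k$ strictly. By (S2) each $R_k$ thus has a simple system, and it retains all vertices and bounded edges of $R_{k-1}$. Every new vertex lies on an unbounded edge of $R_{k-1}$. We say that it is \emph{born at step $k$}, and we call the vertex of that edge its \emph{parent}.

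In this way we obtain a spanning tree of the graph of $R_m=R(\{h\})$ of depth at most $m=n-d-1$. If $I$ defines a simplex, then by~\eqref{eq:tpos} each parent has a smaller $t$-coordinate than its children. Also, the root then corresponds to the vertex $(0,1)$ of $Q(\{h\})$. By Lemma~\ref{lem:cap}, all assertions follow once we find an ordering for which the depth is at most $2\log_2\binom nr$.

Call a row vector $q$ \emph{generic} if it is not in the span of fewer than $r$ of the $p_i$. For $S\subseteq J$ let $K(S):=\cone\{p_i\mid i\in I\cup S\}$. If $q\in K(S_k)$ is generic, then by linear programming duality $qy$ has a unique minimizer over $R_k$. It is the vertex whose basis $B$ satisfies $q\in\cone\{p_i\mid i\in B\}$. This vertex remains the minimizer over all later polyhedra, and we denote it by $v(q)$. It is born at step $k$ if $q\in K(S_k)\setminus K(S_{k-1})$, and it is the root if $q\in K(\emptyset)$. We postpone the proof of the following claim.

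\begin{claim}\label{cl:parent}
Let $j\in S\subseteq J$, and let $q\in K(S)\setminus K(S\setminus\{j\})$ be generic. Then there is a generic $q'=q'(q,S,j)\in K(S\setminus\{j\})$ such that $v(q')$ is the parent of $v(q)$ for every ordering with $S_k=S$ and $j_k=j$, where $k=|S|$.
\end{claim}

Fix a generic $q\in K(J)$ and choose the ordering uniformly at random. Put $q_m:=q$. For $k=m,\dots,1$ let $q_{k-1}:=q_k$ if $q_k\in K(S_{k-1})$, and $q_{k-1}:=q'(q_k,S_k,j_k)$ otherwise. The depth of $v(q)$ is the number of steps in which the second case occurs.

Both $S_k$ and $q_k$ are determined by $j_m,\dots,j_{k+1}$, and conditioned on these, $j_k$ is uniformly distributed in $S_k$. By Carath\'eodory's theorem $q_k$ lies in the cone of $r$ of the generators of $K(S_k)$. The second case requires $p_{j_k}$ to be one of them, so its conditional probability is at most $r/k$. Hence
\[
\mathbb E\big[2^{\operatorname{depth}v(q)}\big]\le\prod_{k=1}^m\Big(1+\frac rk\Big)=\binom nr .
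\]
Now fix a generic $q_B\in\cone\{p_i\mid i\in B\}$ for each row basis $B$. For every ordering, each vertex of $R_m$ equals $v(q_B)$, where $B$ is its basis. Summing over all row bases gives
\begin{equation}\label{eq:moment}
\mathbb E\big[2^{\text{depth of the tree}}\big]\le\binom nr^2 ,
\end{equation}
so that some ordering has the required depth.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:parent}]
Consider an ordering as in the claim and write $K':=K(S\setminus\{j\})$. The basis of $v(q)$ has the form $U\cup\{j\}$, and that of its parent has the form $U\cup\{l\}$. Let $g$ be the direction of the unbounded edge of $R_{k-1}$ that contains both vertices. Then $p_ig=0$ for $i\in U$, $p_jg<0$, $p_lg>0$, and $wg\ge0$ for all $w\in K'$.

Write $q=\mu p_j+\bar q$, where $\bar q$ is a combination of the $p_i$ ($i\in U$) with positive coefficients. For $\mu'<\mu$ we have $(q-\mu'p_j)g=(\mu-\mu')p_jg<0$. Therefore $\mu=\min\{\mu'\mid q-\mu'p_j\in K'\}$, which shows that $\bar q$ depends only on $q$, $S$, and $j$.

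Expand $w\in K'$ in the row basis $U\cup\{l\}$. The coefficient of $p_l$ is $wg/p_lg\ge0$, and the other coefficients are positive if $w$ is close to $\bar q$. So $v(w)$ is the parent of $v(q)$ for all generic $w\in K'$ in some neighborhood of $\bar q$. There are only finitely many orderings, and $K'$ is a full-dimensional convex cone containing $\bar q$. Hence some generic $q'\in K'$ lies in all these neighborhoods.
\end{proof}

\section{Extensions with additional dimensions}\label{sec:main}

In the tree above, a vertex has depth at most $r$ if the inequalities of its basis come first in the ordering. This suggests turning the right-hand sides $h_j$ into variables, so that these inequalities can be moved to the front at the cost of one edge each. A single knapsack inequality will prevent vertices at which many inequalities have been moved.

\begin{theorem}\label{th:main}
Every simple $d$-polytope $P$ with $n$ facets has a simple $n$-dimensional extension with at most $3n-2d$ facets and diameter at most $8d+12$, which contains $P$ as a face.
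\end{theorem}

We keep the notation of Section~\ref{sec:rock} and assume $J\neq\emptyset$, as otherwise $P$ is a simplex and the pyramid over $P$ will do. For $j\in J$ put $\hlo_j:=\tau^j$ and $\hup_j:=\tau^{n+j}$, and let
\begin{gather*}
H^\circ:=\{h\mid h_I=0,\ \hlo_j\le h_j\le\hup_j\text{ for all }j\in J\},\qquad
\omega(h):=\sum_{j\in J}\big(1-h_j/\hup_j\big),\\
H:=\{h\in H^\circ\mid\omega(h)\le r+\tfrac12\}.
\end{gather*}
Our extension will be $Q(H)$. The $2m$ bounds are distinct powers of $\tau$, and we use them as in lexicographic perturbation.
\begin{enumerate}
\item[(L)] Suppose that all $h_i$ with $i\in(B\cup\{l\})\cap J$ are at one of their bounds, and that the right-hand side of~\eqref{eq:slack} has a non-zero term. Then it has the sign of its \emph{leading} term, the non-zero term with the highest power of $\tau$, and at least half the absolute value of that term.
\end{enumerate}
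This holds because $\tau\ge2r\kappa^2$.

We first describe the vertices $(y,h)$ of $R(H^\circ)$. Call $j\in J$ \emph{low} if $h_j<\hup_j$, and \emph{floating} if $\hlo_j<h_j<\hup_j$. Call $i\in[n]$ \emph{pinned} if $p_iy+h_i=0$ and $i$ is not floating.

\begin{lemma}\label{lem:vertices}
The system defining $R(H^\circ)$ is simple. At each vertex the pinned indices form a row basis $B$, every floating index $j$ satisfies $p_jy+h_j=0$, and $\lambda-\frac14\le\omega(h)\le\lambda$, where $\lambda$ is the number of low indices.
\end{lemma}

\begin{proof}
If $p_jy+h_j>0$ held for a floating $j$, we could vary $h_j$ in both directions. If some $g\ne0$ were orthogonal to all pinned $p_i$, we could move $y$ slightly in the directions $\pm g$, adjusting the floating $h_j$ so that their inequalities stay tight. Both are impossible at a vertex. So the pinned indices contain a row basis $B$.

Suppose that $l\notin B$ is pinned as well. The right-hand side of~\eqref{eq:slack} has a non-zero term. For $l\in J$ this is $h_l$. For $l\in I$, the linear independence of the $p_i$ ($i\in I$) gives $\alpha^B_{li}\ne0$ for some $i\in B\cap J$. By (L) we get $p_ly+h_l\ne0$, a contradiction. Thus $B$ is the set of all pinned indices.

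Each index in $J\setminus B$ or $B\cap I$ accounts for exactly one tight inequality, and each index in $B\cap J$ for two. The total is $m+r$, so the system is simple.

For a floating $j$ we have $h_j=\sum_{i\in B}\alpha^B_{ji}h_i$. If the leading term of this sum had $h_i\ge\tau\hup_j$, then as in (L) we would get $|h_j|\ge\tau\hup_j/(2\kappa)>\hup_j$. So all its non-zero terms have $h_i\le\hup_j/\tau$, whence $h_j/\hup_j\le r\kappa/\tau\le1/(4n)$. Since also $\hlo_j/\hup_j\le1/(4n)$, every low index contributes between $1-1/(4n)$ and $1$ to $\omega(h)$.
\end{proof}

Call a vertex of $R(H^\circ)$ \emph{light} if it has at most $r$ low indices. By Lemma~\ref{lem:vertices}, the light vertices have $\omega<r+\frac12$, and all others have $\omega>r+\frac12$.

\begin{proof}[Proof of Theorem~\ref{th:main}]
The hyperplane $\omega=r+\frac12$ contains no vertex of $R(H^\circ)$ or of the box $H^\circ$. By (S2) the systems defining $R(H)$ and $H$ are simple, and $\hup$ is the largest element of $H$. So Lemma~\ref{lem:cap} applies. The polytope $Q(H)$ has dimension $r+m=n$ and at most $n+2m+2=3n-2d$ facets.

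A vertex of $R(H)$ is either light or the point in which the hyperplane crosses an edge of $R(H^\circ)$. Such an edge is bounded, since $h$ is constant along unbounded edges, and one of its endpoints is light. By Lemma~\ref{lem:cap}(b), every vertex of $Q(H)$ is therefore within distance two of a light vertex. Moreover, all edges of $R(H^\circ)$ between light vertices are edges of $R(H)$.

For a light vertex with set $B$ of pinned indices define
\[
\Phi:=\big|\{j\in J\setminus B\mid j\text{ low}\}\big|
+2\,\big|\{j\in B\cap J\mid h_j=\hlo_j\}\big|
+3\,\big|\{j\in B\cap J\mid h_j=\hup_j\}\big| .
\]
We have $\Phi\le r+3r$. The only vertex with $\Phi=0$ is the \emph{hub}, given by $B=I$, $y=0$, and $h=\hup$.

\begin{claim}\label{cl:step}
Every light vertex with $\Phi>0$ has a light neighbor with smaller $\Phi$.
\end{claim}

By the claim, every vertex of $Q(H)$ is within distance $4r+2$ of the hub. The diameter is thus at most $8r+4=8d+12$.
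\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:step}]
Let $(y,h)$ be the vertex. We distinguish three cases.

\emph{Case 1: some $j\in J\setminus B$ is low.} Raise $h_j$ to $\hup_j$ and leave all other coordinates unchanged. The resulting point is feasible, and its tight inequalities differ from the previous ones only in that $h_j\le\hup_j$ replaces the one belonging to $j$. It is a light neighbor, and $\Phi$ drops by one.

In the remaining cases all low indices are in $B$. So no index is floating, and for all $l\in J\setminus B$ we have $h_l=\hup_l$ and $p_ly+h_l>0$.

\emph{Case 2: some $j\in B\cap J$ has $h_j=\hup_j$.} Take the smallest such $j$ and release $h_j\le\hup_j$. Along this edge $h_j$ decreases, the other coordinates of $h$ are fixed, and $y$ moves so that the inequalities indexed by $B$ stay tight.

We show that the slack~\eqref{eq:slack} of each $l\in J\setminus B$ stays positive for $\hlo_j\le h_j\le\hup_j$. It is an affine function of $h_j$, so it suffices to consider $h_j=\hlo_j$. By (L) its leading term is positive for $h_j=\hup_j$. If that term is not the one containing $h_j$, it remains the leading term when $h_j$ is lowered. Otherwise, $\alpha^B_{li}=0$ for all $i\in B\cap J$ with $i>j$ and $h_i=\hup_i$. By the choice of $j$, no $i\in B\cap J$ with $i<j$ has $h_i=\hup_i$. After lowering $h_j$, all non-zero terms of the sum in~\eqref{eq:slack} thus have $h_i\le\tau^n$, and the leading term is $\hup_l>0$. In both situations (L) shows that the slack is positive.

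Hence the edge ends either at $h_j=\hlo_j$, or earlier because an inequality $i\in I\setminus B$ becomes tight. In the first event $\Phi$ drops by one. In the second, $j$ becomes floating, $i$ replaces it in $B$, and $\Phi$ drops by two. All low indices of the new vertex belong to the old set $B$, so that vertex is light.

\emph{Case 3: all $j\in B\cap J$ have $h_j=\hlo_j$.} Since $\Phi>0$, there is some $j\in B\cap J$. The equations $p_iy'+h_i=0$ for $i\in B\setminus\{j\}$ define a line through $y$. Its intersection with the pointed cone $\{y'\mid p_iy'\ge0\text{ for all }i\in I\}$ has an endpoint $y'$. There, some inequality $i\in I$ is tight whose left-hand side is not constant on the line. Then $i\notin B$, so $y'\ne y$, and $B':=(B\setminus\{j\})\cup\{i\}$ is a row basis.

All entries of $h_{B'}$ are at most $\tau^n$. By~\eqref{eq:slack} we have $|p_ly'|\le r\kappa\tau^n<\hup_l$ for all $l\in J\setminus B'$. Let $h'$ arise from $h$ by setting $h'_j:=\max\{\hlo_j,-p_jy'\}$. Then $(y',h')$ is feasible and $h'_j<\hup_j$. Because of $p_jy'\ne p_jy=-\hlo_j$, exactly one of the two tight inequalities belonging to $j$ stays tight, and the other one is replaced by inequality $i$. So $(y',h')$ is a neighboring vertex with pinned set $B'$. It has the same low indices as $(y,h)$, and $\Phi$ drops by one.
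\end{proof}

\section{Lower bounds}\label{sec:lower}

We now show that products of simplices and products of polygons limit what can be achieved.

\begin{theorem}\label{th:lower}
For all $n>d\ge2$ there is a simple $d$-polytope $P$ with $n$ facets such that the following holds for the dimension $D$ and the diameter $\Delta$ of every simple extension of $P$.
\begin{enumerate}
\item[(a)] With $\nu:=\max\{2,n/d\}$ we have
$\displaystyle\Delta\ge\frac{\min\{d,n-d\}}{12}\cdot\min\Big\{1,\frac{\ln\nu}{\ln(6D/d)}\Big\}$.
\item[(b)] If $n>2d$, then $\displaystyle\Delta\ge\frac{d\ln(n/d)}{3\ln(D+1)}$.
\item[(c)] If the extension contains $P$ as a face, then $\Delta\ge\min\{d,n-d\}$.
\end{enumerate}
\end{theorem}

An extension with at most $Cn$ facets has $6D/d\le6C\nu$. Part (a) then gives $\Delta\ge\min\{d,n-d\}/(12\log_2(12C))$. Combined with Corollary~\ref{cor:rock} and Theorem~\ref{th:main} this yields the following.

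\begin{corollary}\label{cor:tight}
Fix $C\ge3$. The least $\Delta$ such that every simple $d$-polytope with $n$ facets has a simple extension with at most $Cn$ facets and diameter at most $\Delta$ is $\Theta(\min\{d,n-d\})$, uniformly for all $n>d\ge2$.
\end{corollary}

If $n\ge d^{1+\gamma}$ for a fixed $\gamma>0$, part (a) gives $\Delta=\Omega(d)$ even for all simple extensions of polynomial size. For simple rock extensions and $n\ge2d$, parts (b) and (c) together give $\Delta=\Omega(d\log n/\log d)$.

The proof of (a) adapts the cell sampling argument from the theory of data structures (see~\cite{PTW}).

\begin{lemma}\label{lem:sample}
Let $1\le\ell\le d$, and suppose that no affine subspace of dimension at most $\ell$ contains more than a fraction $\phi$ of the vertices of $P$. Then every simple $D$-dimensional extension $Q$ of $P$ has diameter $\Delta\ge\min\{\ell/2,\ \ln(1/\phi)/\ln(2D/\ell)\}$.
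\end{lemma}

\begin{proof}
Assume $\Delta\le\ell/2$. Use the slacks of the $D$ facets at one vertex of $Q$ as affine coordinates. Each step along an edge leaves only one facet, so every vertex of $Q$ has at most $\Delta$ non-zero coordinates. It therefore lies in a uniformly random $\ell$-dimensional coordinate subspace with probability at least
\[
\prod_{i=0}^{\Delta-1}\frac{\ell-i}{D-i}\ge\Big(\frac{\ell}{2D}\Big)^{\Delta}.
\]
Every vertex of $P$ is the image of a vertex of $Q$. Hence the image of one of these subspaces contains at least this fraction of the vertices of $P$, and $\phi\ge(\ell/(2D))^\Delta$ follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Let $P$ be a product of polytopes $P_1,P_2,\dots$, and let $L$ be an affine subspace of dimension at most $\ell:=\lfloor d/2\rfloor$. Note that $\ell\ge d/3$. Let $\ell_i$ be the dimension of the projection to the $i$-th factor of the space of those directions in $L$ whose first $i-1$ components vanish. Then $\sum_i\ell_i=\dim L$. Once the first $i-1$ components of a point of $L$ are fixed, its $i$-th component is confined to an affine subspace of dimension $\ell_i$. So $L$ contains at most a fraction $\prod_i\phi_i$ of the vertices of $P$, where $\phi_i$ is the largest fraction of the vertices of $P_i$ in an affine subspace of dimension $\ell_i$.

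For $n\le2d$ let $P$ be a product of $k:=n-d$ simplices whose dimensions $d_i$ sum to $d$ and are as equal as possible. It has $n$ facets, and $d_i+1\le3d/k$. We get
\[
\prod_i\phi_i=\prod_i\Big(1-\frac{d_i-\ell_i}{d_i+1}\Big)\le\exp\Big(-\frac{k(d-\ell)}{3d}\Big)\le e^{-k/6}.
\]
Lemma~\ref{lem:sample} yields $\Delta\ge\min\{d/6,\ k/(6\ln(6D/d))\}$, which implies (a).

For $n>2d$ let $P$ be a product of $\ell$ polygons with at least $\mu:=\lfloor2n/d\rfloor\ge4$ edges each, and of a segment if $d$ is odd. Since $\ell\mu\le n$, and $\ell\mu\le n-2$ for odd $d$, we can arrange for exactly $n$ facets. At least $\ell/2$ of the polygons have $\ell_i\le1$ and thus $\phi_i\le2/\mu$. From $\mu/2\ge n/d-\frac12\ge\sqrt{n/d}$ we obtain $\prod_i\phi_i\le(n/d)^{-d/12}$, and Lemma~\ref{lem:sample} again implies (a).

The latter polytope has at least $\mu^\ell\ge(n/d)^{d/3}$ vertices, while a $D$-regular graph of diameter $\Delta$ has at most $(D+1)^\Delta$ nodes. This proves (b).

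In both cases $P$ has two vertices such that $\min\{d,n-d\}$ facets of $P$ contain the first but not the second. If $P$ is a face of the extension, these facets are induced by distinct facets of the extension. A path between the two vertices has to leave each of them, one per step. This proves (c).
\end{proof}

\section{Encoding sizes and algorithmic aspects}\label{sec:alg}

A rational system with a known interior point can be translated and scaled so that it is integral with $b>0$. For such input our constructions are explicit.

\begin{theorem}
Let $Ax\le b$ be an integral simple system with $b>0$ that defines a polytope. The extension $Q(H)$ from Section~\ref{sec:main} can be computed in strongly polynomial time, and so can a path of length at most $8d+12$ between any two given vertices of it. From a random ordering of $J$ one can compute in strongly polynomial time a simple rock extension whose diameter is at most $4\log_2\binom n{d+1}+2+2s$ with probability at least $1-2^{-s}$, for every $s\ge0$.
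\end{theorem}

\begin{proof}
We find $I$ by Gaussian elimination. If $M$ bounds the absolute values of the entries of $(A,b)$, then $\kappa=(nM)^n$ is a valid choice by Cramer's rule. It remains to choose $\epsilon$.

Multiply the inequality $\omega(h)\le r+\frac12$ by $2\tau^{2n}$. Then the coefficients in the descriptions of both extensions are integral polynomials in $\epsilon$ of degree at most one, with coefficients bounded by $\tau^{3n}$, and there are at most $n$ variables. The feasible bases and the sets of tight inequalities are determined by the signs of subdeterminants. These are integral polynomials in $\epsilon$ with coefficients bounded by $\tau^{O(n^2)}$. A non-zero integral polynomial with coefficients bounded by $N$ has no root in $(0,1/(N+1))$. For a suitable absolute constant $c$, the value $\epsilon=\tau^{-cn^2}$ therefore yields the same signs as all smaller positive values, and $b-\epsilon\hup>0$. All these numbers have polynomial encoding size and require polynomially many arithmetic operations.

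To walk to the hub, release $z\ge0$ if it is tight, then $\omega(h)\le r+\frac12$ if it is tight, and then follow the proof of Claim~\ref{cl:step}. Each step requires solving linear equations and a ratio test. The last assertion follows from~\eqref{eq:moment} and Markov's inequality.
\end{proof}

\section{Extensions with short monotone paths}\label{sec:monotone}

In~\cite[Section~6]{KK}, monotone paths of length $O(n-d)$ are obtained from a deformed prism over a rock extension, a special case of the deformed products of Amenta and Ziegler~\cite{AZ}. The same idea with a five-dimensional cube in place of a segment gives length $O(d)$.

\begin{theorem}
Every simple $d$-polytope $P$ with $n$ facets has a simple extension $\widehat Q$ with at most $3n-2d+13$ facets, together with an affine function $G$ and a vertex $\hat v$ of $\widehat Q$ over each vertex $v$ of $P$, such that the following holds for every $c\in\R^d$ and all sufficiently large $K$. From each $\hat v$ there is a path of length at most $6d+7$ along which $c^Tx+KG$ increases strictly and which ends in a maximizer of this function. That maximizer projects to a $c$-maximal vertex of $P$.
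\end{theorem}

\begin{proof}
Add an inequality that is strictly satisfied on $P$ and forms a simplex with the basis of some vertex. Let $I$ index this simplex, and let $Q=Q(H)$ be as in Section~\ref{sec:main}. It has at most $3(n+1)-2d$ facets. By (S3) its base is combinatorially equivalent to $P\times H$.

Let $v$ be a vertex of $P$ with basis $U$. We describe a path from $(v,0,\hup)$ to the hub in three parts.

First, within the base, lower the $h_j$ with $j\in U\cap J$ to $\hlo_j$ one at a time. This takes at most $d$ edges, along which $\omega$ increases. Call the resulting vector $h^U$.

Second, release $z\ge0$. We arrive at a vertex of $R(\{h^U\})$ with a basis $U\cup\{i\}$. This polyhedron is of the type studied in the proof of Theorem~\ref{th:rock}, for an ordering that starts with $U\cap J$. Suppose the vertex were born at a step later than $|U\cap J|$. Then it would lie on an unbounded edge whose direction $g$ is orthogonal to the $p_u$ ($u\in U$) and satisfies $p_ig<0$. By~\eqref{eq:tpos}, $g$ would be a positive multiple of $(1,v)$, contradicting $b_i-A_iv>0$. So the vertex has depth at most $d$. Altogether we reach $y=0$ in at most $d+1$ edges, along which $z$ increases.

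Third, at most $d$ steps as in Case~1 lead to the hub, and $\omega$ decreases along them.

Now let $w$ be a $c$-maximal vertex of $P$, and append the reverse of the path for $w$. The six parts are strictly increasing for the functions
\[
f_0=\omega,\quad f_1=z,\quad f_2=-\omega,\quad f_3=\omega,\quad f_4=-z,\quad f_5=-\omega-z,
\]
respectively. For small $\eta>0$ the polytope
\[
\widehat Q:=\{(q,\theta)\in Q\times\R^5\mid0\le\theta_k\le1+\eta\,(f_k-f_{k-1})(q)\ \text{ for }k=1,\dots,5\}
\]
is combinatorially equivalent to $Q\times[0,1]^5$. Put $G:=\eta f_0+\theta_1+\dots+\theta_5$ and $\hat v:=((v,0,\hup),0)$. On the copy of $Q$ in which $\theta_1,\dots,\theta_k$ are at their upper bounds and the other $\theta$-coordinates vanish, we have $G=k+\eta f_k$. Traverse the part belonging to $f_k$ in that copy, and join consecutive copies by single edges. The resulting path has at most $2(3d+1)+5$ edges, and $G$ increases strictly along it.

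The function $G$ is maximal exactly on the face of the last copy with $z=0$ and $h=\hup$. This face is a copy of $P$, and the path ends in the copy of $w$. The assertions follow for large $K$.
\end{proof}

\section*{Discussion}

We have determined the optimal order of the diameter for simple extensions of linear size, but not for rock extensions. For $n\ge2d$ the worst case for simple rock extensions lies between $\Omega(d\log n/\log d)$ and $O(d\log(n/d))$, and we do not know whether either bound is the truth. It would also be interesting to find a good ordering in Section~\ref{sec:rock} deterministically, and to decide whether extensions of polynomial rather than linear size allow for diameter $o(d)$ when $n=O(d)$.

The exact Hirsch bound cannot hold for all $n$ and $d$ if the simple extension is to contain $P$ as a face. By~\cite{Santos} and the $d$-step theorem of Klee and Walkup~\cite{KleeWalkup}, some simple $d$-polytope $P$ with $2d$ facets has two vertices without a common facet whose distance exceeds $d$. A path of length $d$ between them in such an extension would have to leave one of the $d$ facets of $P$ at the first vertex in every step, and so it would stay in $P$. Whether the bound $n-d+1$ is always attainable remains open.

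\end{document}
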